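\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale={0.72,0.74},marginratio={1:1}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sfa}{\mathsf{a}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}

\begin{document}

\title[The Dickman subordinator, size biasing, and renewal theorems]
{The Dickman subordinator, size biasing,\\ and a short proof of the sharp renewal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Caravenna, Sun and Zygouras proved a sharp local renewal theorem, together with a
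uniform upper bound, for renewal processes that approximate the Dickman subordinator.
We give a short proof of both statements under the original hypotheses.
Size biasing expresses the renewal density at a point through the mass that its
convolution square gives to an interval, and this mass is read off from an explicit
Laplace transform. The only result we quote is the uniqueness and continuity theorem
for Laplace transforms. The method also gives exact asymptotics in the whole range of
the upper bound.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivation}

The \emph{Dickman subordinator} $Y=(Y_s)_{s\ge0}$ is the increasing L\'evy process
without drift whose jumps have intensity $t^{-1}\ind_{(0,1)}(t)\,\dd t$. Thus, for $x\ge 0$,
\begin{equation}\label{eq:Phi}
	\E[e^{-xY_s}]=e^{-s\Phi(x)}\,,\qquad
	\Phi(x):=\int_0^1\frac{1-e^{-xt}}{t}\,\dd t=\int_0^x\frac{1-e^{-u}}{u}\,\dd u\,.
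\end{equation}
For $s>0$ the variable $Y_s$ has a density $f_s$ that is continuous on $(0,\infty)$.
This fact is rederived in Lemma~\ref{lem:cont}.

One meets this process when studying sums such as
\begin{equation}\label{eq:series}
	\sum_{k\ge1}q^k\sum_{0<n_1<\dots<n_k=n}\frac{1}{n_1(n_2-n_1)\cdots(n_k-n_{k-1})}
\end{equation}
with $n$ large and $q$ close to $1/\log n$. Second moments of partition functions have
essentially this form for the marginally relevant pinning model and for the directed
polymer on $\Z^2$. Caravenna, Sun and Zygouras \cite{CSZ19} interpreted
\eqref{eq:series} as a renewal density and found its asymptotic behavior. Their result
became one of the tools in the construction of the critical $2d$ stochastic heat flow
\cite{CSZ23}. The purpose of this paper is to prove it by a much shorter route.

\subsection{Main results}

The setting is that of \cite{CSZ19}. Let $r(n)\ge0$, $n\in\N$, satisfy
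\begin{equation}\label{eq:r}
	\lim_{n\to\infty}n\,r(n)=\sfa\in(0,\infty)\,,\qquad\text{and put}\qquad
	R_N:=\sum_{n=1}^N r(n)\sim\sfa\log N\,.
\end{equation}
Throughout, $N\ge2$ is an integer with $R_N>0$. Take i.i.d.\ steps
$(T^{(N)}_i)_{i\in\N}$, with partial sums $\tau^{(N)}_k$ given by
\begin{equation*}
	\P\big(T^{(N)}_i=n\big)=\frac{r(n)}{R_N}\quad(1\le n\le N)\,,\qquad
	\tau^{(N)}_0:=0\,,\qquad\tau^{(N)}_k:=T^{(N)}_1+\dots+T^{(N)}_k\,.
\end{equation*}
For $\lambda>0$, $\theta\in\R$ and $t>0$, the discrete and continuum weighted renewal
densities are
\begin{equation*}
	U_{N,\lambda}(n):=\sum_{k\ge0}\lambda^k\,\P\big(\tau^{(N)}_k=n\big)\,,\qquad
	G_\theta(t):=\int_0^\infty e^{\theta s}f_s(t)\,\dd s\,.
\end{equation*}
When $r(n)=1/n$ and $1\le n\le N$, the first of these is \eqref{eq:series} with
$q=\lambda/R_N$. The following is the main result of \cite{CSZ19}, where it is
Theorem~1.4.

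\begin{theorem}[Sharp renewal theorem]\label{th:main}
Let $\theta\in\R$, and let $\lambda_N>0$ be such that
\begin{equation}\label{eq:lambda}
	\lim_{N\to\infty}(\lambda_N-1)\log N=\theta\,.
\end{equation}
Then, whenever $0<\delta<T<\infty$, we have as $N\to\infty$
\begin{equation}\label{eq:asym}
	U_{N,\lambda_N}(n)=\frac{\log N}{N}\,G_\theta\big(\tfrac nN\big)\,(1+o(1))
	\qquad\text{uniformly for }\ \delta N\le n\le TN\,.
\end{equation}
Furthermore, for each $T<\infty$ there is $C<\infty$, independent of $N$ and $n$, such that
\begin{equation}\label{eq:bound}
	U_{N,\lambda_N}(n)\le C\,\frac{\log N}{N}\,G_\theta\big(\tfrac nN\big)
	\qquad\text{for all }\ 1\le n\le TN\,.
\end{equation}
\end{theorem}

The proof in \cite{CSZ19} first establishes a local estimate on $\P(\tau^{(N)}_k=n)$
that decays super-exponentially in $k$. This takes two large deviation inequalities and
a multiscale decomposition according to the largest step, in the manner of Alexander and
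Berger \cite{AB16}. The estimate is summed over $k$, using the explicit form of $f_s$,
to get \eqref{eq:bound}. Weak convergence of the rescaled process is then upgraded to
\eqref{eq:asym} by singling out the step that crosses a given level. This produces a
singular kernel, which is controlled by \eqref{eq:bound}. Finally, $T>1$ is reached by
induction. We know of no other proof of Theorem~\ref{th:main}. For a fixed step law with
slowly varying tail, the corresponding renewal theorem is due to Nagaev \cite{Nag12},
see also \cite{AB16}. For spatially summed second moments of the polymer, bounds that are
uniform in all parameters were recently given in \cite{BTZ26}.

\smallskip

Our proof keeps one idea from \cite{CSZ19}: an exact formula should turn the local
statement into an averaged one. The difference is that we single out a step chosen
\emph{with probability proportional to its length}. This gives
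\begin{equation}\label{eq:idea}
	n\,U_{N,\lambda}(n)=\frac{\lambda}{R_N}\sum_{m=1}^N m\,r(m)\,
	(U_{N,\lambda}*U_{N,\lambda})(n-m)\,.
\end{equation}
The kernel $m\,r(m)$ has no singularity: it is bounded and tends to a constant. The sum is
therefore close to a multiple of the mass of $U_{N,\lambda}*U_{N,\lambda}$ on an interval,
and this measure has an explicit Laplace transform. Convergence of the transform yields
\eqref{eq:asym} for all $T$ at once, and its value at a single point yields
\eqref{eq:bound}. None of the intermediate results of \cite{CSZ19} is used, not even the
formula for $f_s$.

The identity \eqref{eq:idea} is not new. It is the usual way to size bias a sum
\cite[\S2.4]{AGK19}, and it also results from differentiating the generating function of
$U_{N,\lambda}$. That device goes back at least to Chover, Ney and Wainger \cite{CNW73}
and, as far as we recall, it is also the starting point of \cite{Nag12}. Closest in spirit
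is the work of Arratia, Barbour and Tavar\'e \cite[Chapter~4]{ABT03}. They use size
biasing, and equation \eqref{eq:fs} below, to pass from weak to local convergence for
weighted sums of Poisson variables with a Dickman limit. What we add is the observation
that the same device, applied after summing over $k$, delivers both parts of
Theorem~\ref{th:main}.

\smallskip

A few more lines identify the asymptotic ratio of the two sides of \eqref{eq:bound}.

\begin{theorem}[Asymptotics in the full range]\label{th:full}
Assume \eqref{eq:lambda} and let $T<\infty$. As $N\to\infty$,
\begin{equation}\label{eq:full}
	U_{N,\lambda_N}(n)=\frac{\log N}{N}\,G_\theta\big(\tfrac nN\big)
	\Big(\frac{n\,r(n)}{\sfa}+o(1)\Big)
	\qquad\text{uniformly for }\ 1\le n\le TN\,.
\end{equation}
\end{theorem}

The local estimate for fixed $k$ and the space-time extensions in \cite{CSZ19} are
separate results, which we do not revisit.

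\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the size bias identities and two lower bounds on
$G_\theta$. Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}.
Section~\ref{sec:full} proves Theorem~\ref{th:full} and is not needed for
Theorem~\ref{th:main}.

\section{Preliminary results}\label{sec:prelim}

Dividing $r$ by $\sfa$ does not change the law of the steps, so we take $\sfa=1$. We set
\begin{equation*}
	b(m):=m\,r(m)\to1\,,\qquad
	\kappa_N:=\frac{\lambda_N\log N}{R_N}\to1\,,\qquad
	\theta_N:=(\lambda_N-1)\log N\to\theta\,,
\end{equation*}
and $B:=\sup_m b(m)\in[1,\infty)$. We abbreviate $U_N:=U_{N,\lambda_N}$.

For a measure $\mu$ on $[0,\infty)$, write $\hat\mu(x):=\int e^{-xt}\mu(\dd t)$.
We use the following textbook facts \cite[\S XIII.1, Theorems~1a and~2a]{Fel71},
for measures whose transforms are finite on a half-line $(x_0,\infty)$.
\begin{itemize}
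\item \emph{Uniqueness.} The values of $\hat\mu$ on $(x_0,\infty)$ determine $\mu$.
\item \emph{Continuity.} If $\hat\mu_N(x)\to\hat\mu(x)$ for all $x>x_0$, then
$\mu_N([0,t])\to\mu([0,t])$ for every $t$ with $\mu(\{t\})=0$.
\end{itemize}

\smallskip

We begin with the discrete model. For $j\in\Z$ and $x>0$, define
\begin{equation*}
	v_N(j):=\frac{1}{(\log N)^2}\sum_{k\ge0}(k+1)\,\lambda_N^k\,\P\big(\tau^{(N)}_k=j\big)\,,
	\qquad
	\Phi_N(x):=\kappa_N\sum_{m=1}^N r(m)\big(1-e^{-xm/N}\big)\,.
\end{equation*}
Only $k\le j$ contributes to the first sum, so $v_N(j)$ is finite and vanishes for $j<0$.
It equals $(U_N*U_N)(j)/(\log N)^2$.

\begin{lemma}[Discrete identities]\label{lem:disc}
We have
\begin{align}
	\label{eq:sb}
	\frac{n\,U_N(n)}{\log N}&=\kappa_N\sum_{m=1}^N b(m)\,v_N(n-m)
	&&\text{for all }n\ge1\,,\\
	\label{eq:lapN}
	\sum_{j\ge0}v_N(j)\,e^{-xj/N}&=\frac{1}{(\Phi_N(x)-\theta_N)^2}
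	&&\text{whenever }\Phi_N(x)>\theta_N\,.
\end{align}
\end{lemma}

\begin{proof}
The steps are i.i.d., hence for $k\ge1$
\begin{equation*}
	n\,\P\big(\tau^{(N)}_k=n\big)
	=\sum_{i=1}^k\E\Big[T^{(N)}_i\,\ind_{\{\tau^{(N)}_k=n\}}\Big]
	=k\sum_{m=1}^N\frac{b(m)}{R_N}\,\P\big(\tau^{(N)}_{k-1}=n-m\big)\,.
\end{equation*}
Multiply by $\lambda_N^k/\log N$ and sum over $k\ge1$ to get \eqref{eq:sb}.

Next let $z:=\lambda_N\,\E[\exp(-xT^{(N)}_1/N)]$, so that
$(1-z)\log N=\Phi_N(x)-\theta_N$. The left side of \eqref{eq:lapN} is
$(\log N)^{-2}\sum_{k\ge0}(k+1)z^k$, which equals $((1-z)\log N)^{-2}$ when $z<1$.
\end{proof}

The continuum counterpart of $v_N$ is the measure $\mu$ below, whose distribution function
we call $H$:
\begin{equation*}
	\mu(\cdot):=\int_0^\infty s\,e^{\theta s}\,\P(Y_s\in\cdot\,)\,\dd s\,,\qquad
	H(t):=\mu((-\infty,t])\quad\text{for }t\in\R\,.
\end{equation*}

\begin{lemma}[Continuum identities]\label{lem:cont}
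The function $H$ is finite and continuous on $\R$, and it vanishes on $(-\infty,0]$.
Moreover,
\begin{align}
	\label{eq:sbc}
	t\,G_\theta(t)&=H(t)-H(t-1)&&\text{for all }t>0\,,\\
	\label{eq:lap}
	\hat\mu(x)&=\frac{1}{(\Phi(x)-\theta)^2}&&\text{whenever }\Phi(x)>\theta\,.
\end{align}
\end{lemma}

\begin{proof}
Fix $s>0$, and let $\xi$ be uniform on $(0,1)$ and independent of $Y$. Since
$\Phi'(x)=\E[e^{-x\xi}]$, differentiating \eqref{eq:Phi} gives
$\E[Y_s\,e^{-xY_s}]=s\,\E[e^{-x(Y_s+\xi)}]$ for $x>0$. By uniqueness of Laplace transforms,
the measure $t\,\P(Y_s\in\dd t)$ is $s$ times the law of $Y_s+\xi$, which has density
$\P(t-1<Y_s\le t)$. Also $\P(Y_s=0)=0$, because $\Phi(x)\to\infty$ as $x\to\infty$.
Hence $Y_s$ has no atoms, and it has the density
\begin{equation}\label{eq:fs}
	f_s(t)=\frac st\,\P(t-1<Y_s\le t)\,,
\end{equation}
which is therefore continuous on $(0,\infty)$. Integrating \eqref{eq:fs} against
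$e^{\theta s}\,\dd s$ gives $t\,G_\theta(t)=\mu((t-1,t])$.

By Tonelli's theorem, $\hat\mu(x)=\int_0^\infty s\,e^{-s(\Phi(x)-\theta)}\,\dd s$, which is
\eqref{eq:lap}. This is finite for large $x$, so $H$ is finite and \eqref{eq:sbc} follows.
Finally, $\mu$ is carried by $(0,\infty)$ and has no atoms, because the same is true of the
law of each $Y_s$.
\end{proof}

\begin{lemma}[Lower bounds]\label{lem:low}
The function $G_\theta$ is continuous and strictly positive on $(0,\infty)$. There is
$c>0$ such that
\begin{equation}\label{eq:low}
	t\,G_\theta(t)\ge\frac{c}{(1+\log\frac1t)^2}\qquad\text{for all }t\in(0,1]\,.
\end{equation}
\end{lemma}

\begin{proof}
Continuity follows from \eqref{eq:sbc}. Fix $t>0$. The path of $Y$ starts at $0$, tends
to infinity and has jumps smaller than $1$. So at the time
$\inf\{s\ge0:Y_s>t-1\}$ it is still strictly below $t$. By right-continuity, it then spends
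a positive amount of time in $(t-1,t]$. Thus $t\,G_\theta(t)=\mu((t-1,t])>0$.

Now let $t\le1$ and $\ell:=1+\log\frac1t\ge1$. By \eqref{eq:Phi} we have
$\Phi(1/t)\le\ell$. Since $\ind_{\{y\le t\}}\ge e^{-y/t}-e^{-1}$ for $y\ge0$, we get for
$s\le\frac1{2\ell}$
\begin{equation*}
	\P(Y_s\le t)\ge e^{-s\Phi(1/t)}-e^{-1}\ge e^{-1/2}-e^{-1}>\tfrac15\,.
\end{equation*}
Therefore
$t\,G_\theta(t)=H(t)\ge\frac15e^{-|\theta|}\int_0^{1/(2\ell)}s\,\dd s
=\frac1{40}\,e^{-|\theta|}\,\ell^{-2}$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

We fix $T<\infty$ and write $t:=n/N$. Relations \eqref{eq:asym} and \eqref{eq:bound} both
amount to comparing $n\,U_N(n)/\log N$ with $t\,G_\theta(t)$.

\subsection{Proof of \eqref{eq:asym}}

There are two steps.

\medskip\noindent
\textbf{Step 1.}
Let $H_N(u):=\sum_{j\le uN}v_N(j)$ for $u\in\R$. We claim that
\begin{equation}\label{eq:unif}
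	\sup_{u\le T}|H_N(u)-H(u)|\to0\qquad\text{and}\qquad
	\Delta_N:=\max_{j\le TN}v_N(j)\to0\,.
\end{equation}
For fixed $x>0$, the function $u\mapsto(1-e^{-xu})/u$ extends continuously to $[0,1]$.
Since $b(m)\to1$ and $\kappa_N\to1$, convergence of Riemann sums gives
\begin{equation*}
	\Phi_N(x)=\frac{\kappa_N}{N}\sum_{m=1}^N b(m)\,\frac{1-e^{-xm/N}}{m/N}
	\ \longrightarrow\ \Phi(x)\,.
\end{equation*}
Choose $x_0>0$ with $\Phi(x_0)>\theta$. For large $N$ we have $\Phi_N(x_0)>\theta_N$, so
\eqref{eq:lapN} holds for all $x\ge x_0$, and its right side tends to that of
\eqref{eq:lap}. The continuity theorem, applied to the measures
$\sum_jv_N(j)\,\delta_{j/N}$, shows that $H_N\to H$ pointwise. These functions are
nondecreasing and vanish on $(-\infty,0)$, and $H$ is continuous, so the convergence is
uniform on $(-\infty,T]$. Finally, $\Delta_N$ is the largest jump of $H_N$ on this
half-line, so it is at most $2\sup_{u\le T}|H_N(u)-H(u)|$. This proves \eqref{eq:unif}.

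\medskip\noindent
\textbf{Step 2.}
Given $\epsilon>0$, choose $M$ such that $|b(m)-1|\le\epsilon$ for $m>M$. Note that
$|b(m)-1|\le B$ for all $m$. For $1\le n\le TN$ we have
$H_N(t)-H_N(t-1)=\sum_{m=0}^{N-1}v_N(n-m)$, and shifting the range to $1\le m\le N$ changes
this sum by at most $\Delta_N$. Hence
\begin{equation*}
	\bigg|\sum_{m=1}^N b(m)\,v_N(n-m)-\big(H_N(t)-H_N(t-1)\big)\bigg|
	\le(1+MB)\,\Delta_N+\epsilon\,H_N(T)\,.
\end{equation*}
Let $N\to\infty$ and then $\epsilon\to0$. By \eqref{eq:sb}, \eqref{eq:sbc} and
\eqref{eq:unif}, we obtain
\begin{equation*}
	\max_{1\le n\le TN}\bigg|\frac{n\,U_N(n)}{\log N}-t\,G_\theta(t)\bigg|\ \longrightarrow\ 0\,.
\end{equation*}
By Lemma~\ref{lem:low}, $t\,G_\theta(t)$ is bounded away from zero on $[\delta,T]$.
Dividing by it gives \eqref{eq:asym}.\qed

\subsection{Proof of \eqref{eq:bound}}

We evaluate the Laplace transform \eqref{eq:lapN} at $x=N/n$. Choose $M$ such that
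$b(m)\ge\frac12$ for $m>M$. For $1\le n\le N$,
\begin{equation*}
	\sum_{m=1}^N r(m)\big(1-e^{-m/n}\big)\ge\frac12\sum_{m=n}^N r(m)
	\ge\frac14\bigg(\sum_{m=n}^N\frac1m-M\bigg)\ge\frac14\Big(\log\frac1t-M\Big)\,.
\end{equation*}
The sequence $\kappa_N$ is bounded away from zero and $\theta_N$ is bounded. So there are
$c_1>0$ and $\delta\in(0,1\wedge T)$, independent of $N$, such that
\begin{equation*}
	\Phi_N(N/n)-\theta_N\ge c_1\big(1+\log\tfrac1t\big)>0
	\qquad\text{for all }1\le n\le\delta N\,.
\end{equation*}
In \eqref{eq:sb} only the values $v_N(j)$ with $j\le n$ appear, and $1\le e\cdot e^{-j/n}$
for such $j$. Thus, for $1\le n\le\delta N$, relations \eqref{eq:lapN} and \eqref{eq:low} give
\begin{equation*}
	\frac{n\,U_N(n)}{\log N}
	\le e\,\kappa_NB\sum_{j\ge0}v_N(j)\,e^{-j/n}
	\le\frac{e\,\kappa_NB}{c_1^2\,(1+\log\frac1t)^2}
	\le\frac{e\,\kappa_NB}{c_1^2\,c}\;t\,G_\theta(t)\,.
\end{equation*}
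As $\kappa_N$ is bounded, this is \eqref{eq:bound} for $n\le\delta N$.

For $\delta N\le n\le TN$ and $N$ large, \eqref{eq:bound} follows from \eqref{eq:asym}.
Finitely many pairs $(N,n)$ remain. For each of them $U_N(n)<\infty$ and
$G_\theta(n/N)>0$, so they are covered by enlarging $C$.\qed

\section{Proof of Theorem~\ref{th:full}}\label{sec:full}

By compactness, it is enough to check \eqref{eq:full} along sequences of pairs $(N,n)$
such that $N\to\infty$, $t=n/N$ converges, and $n$ either is constant or tends to infinity.
If the limit of $t$ is positive, then $b(n)\to1$ and \eqref{eq:asym} applies. So let
$t\to0$, and put $\ell:=\log\frac1t\to\infty$. We will show that
\begin{equation}\label{eq:goal}
	\ell^2\,\frac{n\,U_N(n)}{\log N}=b(n)+o(1)\qquad\text{and}\qquad
	\ell^2\,t\,G_\theta(t)\to1\,,
\end{equation}
which together give \eqref{eq:full}.

For fixed $x>0$ and $n\le N$,
\begin{equation*}
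	\bigg|\sum_{m=1}^N r(m)\big(1-e^{-xm/n}\big)-(R_N-R_n)\bigg|
	\le\sum_{m\le n}\frac Bm\,\frac{xm}{n}+\sum_{m>n}\frac Bn\,e^{-xm/n}
	\le Bx+\frac Bx\,.
\end{equation*}
Since $b(m)\to1$ and $\ell\to\infty$, we have $R_N-R_n\sim\ell$, and therefore
$\Phi_N(x/t)-\theta_N\sim\ell$. Also $\Phi(x/t)-\theta\sim\ell$, by \eqref{eq:Phi}.
Consider the measures with distribution functions $u\mapsto\ell^2H_N(ut)$ and
$u\mapsto\ell^2H(ut)$. By \eqref{eq:lapN} and \eqref{eq:lap}, their Laplace transforms tend
to $1$, which is the transform of $\delta_0$. The continuity theorem gives
\begin{equation}\label{eq:dirac}
	\ell^2\sum_{j\le un}v_N(j)\to1\qquad\text{and}\qquad\ell^2H(ut)\to1
	\qquad\text{for every }u>0\,.
\end{equation}
Taking $u=1$ and using \eqref{eq:sbc}, we get the second relation in \eqref{eq:goal}.

For the first, write \eqref{eq:sb} as
\begin{equation*}
	\ell^2\,\frac{n\,U_N(n)}{\log N}=\kappa_N\sum_{0\le j<n}b(n-j)\,\ell^2v_N(j)\,.
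\end{equation*}
Take $u:=\frac12$ if $n\to\infty$, and $u:=\frac1{2n}$ if $n$ is constant. In both cases
$b(n-j)=b(n)+o(1)$ uniformly for $0\le j\le un$. By \eqref{eq:dirac}, these terms add up to
$b(n)+o(1)$, while the others add up to at most $B\,\ell^2\sum_{un<j\le n}v_N(j)\to0$.
Since $\kappa_N\to1$, this proves \eqref{eq:goal}.\qed

\end{document}
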